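\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,mathtools,xcolor}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Tog}{\mathcal{T}}
\newcommand{\Sbar}{\overline{\Sigma}}
\newcommand{\ee}{\vec{e}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\des}{des}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

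\title[Hecke words and Hurwitz--Brill--Noether loci]{On Hecke words and the Euler characteristics of Hurwitz--Brill--Noether loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Splitting loci and transmission loci are the analogs of Brill--Noether varieties for a curve with a degree $k$ map to the projective line. Pflueger conjectured that the algebraic Euler characteristic of a transmission locus is, up to sign, the number of Hecke words of an affine permutation. We prove this conjecture. More generally, for any complex cover, with any ramification, we compute the Chern character of every such locus that has the expected dimension. For a family of one-dimensional splitting loci we also give a genus formula of Eisenbud--Harris--Pirola type. The proofs use the fact that a sum of Demazure operators acts as differentiation with respect to the theta class, together with a toggle-symmetric probability distribution on affine weak order.
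\end{abstract}

\maketitle

\section{Introduction and statement of results} \label{sec:intro}

Let $C$ be a smooth connected projective curve of genus $g$ over $\mathbb{C}$. The \dfn{Brill--Noether variety} $W^r_d(C)$ consists of the line bundles of degree $d$ with at least $r+1$ independent sections. Set $a\coloneqq r+1$ and $b\coloneqq g-d+r$, and suppose that $a,b\geq 1$ and that $C$ is general. If $g=ab$, then $W^r_d(C)$ is a finite set whose cardinality is the number $f^{a\times b}$ of standard Young tableaux of the $a\times b$ rectangle. If $g=ab+1$, it is a smooth curve, and Eisenbud--Harris~\cite{EH} and Pirola~\cite{Pir} showed that its genus is
\begin{equation} \label{eqn:ehp}
1+\frac{ab}{a+b}\cdot g\cdot f^{a\times b}.
\end{equation}
A combinatorial proof of~\eqref{eqn:ehp} was found by Chan, L\'opez Mart\'in, Pflueger, and Teixidor i Bigas~\cite{CLPT}. In all dimensions the algebraic Euler characteristic is a signed count of standard set-valued tableaux, by work of Chan--Pflueger~\cite{CP} and Anderson--Chen--Tarasca~\cite{ACT}.

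In this paper $C$ comes with a map $\pi\colon C\to\PP^1$ of degree $k\geq 2$. Then $W^r_d(C)$ is often reducible and too large. H.~Larson~\cite{Lar} and Cook-Powell--Jensen~\cite{CPJ} discovered that one should instead stratify line bundles $L$ by the splitting type of $\pi_*L$, and Larson--Larson--Vogt~\cite{LLV} showed that the resulting loci are governed by the affine symmetric group. Pflueger~\cite{Pfl} introduced a refinement, the transmission loci, and conjectured a formula for their Euler characteristics. His analogs of the classical Brill--Noether theorems were proved by Aggarwal~\cite{Agg}. As for the Euler characteristic, Bud and Haburcak~\cite{BH} recently computed it recursively when ramification is imposed at one point. We prove Pflueger's formula for all transmission loci.

\subsection{Transmission loci and Hecke words}
An \dfn{(extended) affine permutation} is a bijection $\tau\colon\Z\to\Z$ with $\tau(n+k)=\tau(n)+k$. Its \dfn{length}, \dfn{shift}, and \dfn{rank function} are
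\begin{gather*}
\ell(\tau)\coloneqq\#\{(m,n)\colon 0\leq m<k,\ m<n,\ \tau(m)>\tau(n)\},\\
c(\tau)\coloneqq\frac1k\sum_{n=0}^{k-1}(n-\tau(n)),\qquad
r_\tau(a,b)\coloneqq\#\{n\geq b\colon \tau(n)\leq a\}.
\end{gather*}
The only element of length $0$ and shift $c$ is $\iota_c\colon n\mapsto n-c$. For $i\in\Z/k$, let $s_i$ exchange $n$ and $n+1$ for all $n\equiv i$, and let $s_i\star\tau$ be the longer of $\tau$ and $s_i\tau$. A \dfn{Hecke word} for $\tau$ is a sequence $(i_1,\ldots,i_N)$ such that
\[ \tau=s_{i_1}\star(s_{i_2}\star(\cdots\star(s_{i_N}\star\iota_{c(\tau)}))).\]
We write $H_N(\tau)$ for the number of Hecke words of length $N$. (The count is the same if the shift is placed on the left, because conjugation by a shift permutes the $s_i$.) Thus $R(\tau)\coloneqq H_{\ell(\tau)}(\tau)$ is the number of \dfn{reduced words}.

A \dfn{marking} of $\pi$ is a pair of $k$-periodic sequences of points $(p_a)_{a\in\Z}$, $(q_b)_{b\in\Z}$ with $p_1+\cdots+p_k=\pi^*(0)$ and $q_1+\cdots+q_k=\pi^*(\infty)$. Every cover has a marking. Define divisors $D(a,b)$ by $D(0,0)=0$ and
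\[ D(a,b)=D(a-1,b)+p_a=D(a,b-1)-q_b.\]
The \dfn{transmission locus} of $\tau$ is
\[ W^\tau\coloneqq\{L\in\Pic^{g+c(\tau)}(C)\colon h^0(C,L(D(a,b)))\geq r_\tau(a,b)\textrm{ for all }a,b\in\Z\}.\]
We give it the scheme structure pulled back from an affine Schubert variety (see Section~\ref{sec:proofs}). This agrees with the determinantal scheme structure whenever the latter is reduced. Pflueger's loci $W^\tau(C,p,q)$ are the case in which $\pi$ is totally ramified at $p$ over $0$ and at $q$ over $\infty$, so that $D(a,b)=ap-bq$.

Let $\theta$ be the cohomology class of a theta divisor $\Theta$. Our main result is the following.

\begin{thm} \label{thm:main}
Let $\pi$ be any marked cover of degree $k\geq2$, and suppose that $W^\tau$ has no component of dimension greater than $g-\ell(\tau)$. Then in $H^*(\Pic^{g+c(\tau)}(C),\Q)$ we have
\[ \ch(\OO_{W^\tau})=\sum_{N=0}^{g}(-1)^{N-\ell(\tau)}\,H_N(\tau)\,\frac{\theta^N}{N!}.\]
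Consequently, for all $m\in\Z$,
\[ \chi(W^\tau,\OO(m\Theta))=\sum_{N=0}^{g}(-1)^{N-\ell(\tau)}\binom{g}{N}H_N(\tau)\,m^{g-N}.\]
\end{thm}

Setting $m=0$ settles the conjecture in~\cite[\S7]{Pfl}:

\begin{cor} \label{cor:pflueger}
For a general cover of degree $k$ totally ramified at $p$ and $q$, and every affine permutation $\tau$,
\[ \chi(W^\tau(C,p,q),\OO)=(-1)^{g-\ell(\tau)}H_g(\tau).\]
\end{cor}

\subsection{Splitting loci}
Let $\ee=(e_1\geq\cdots\geq e_k)$ be integers. The \dfn{splitting locus} $W^{\ee}$ consists of the $L$ for which $\pi_*L$ is $\OO(\ee)\coloneqq\bigoplus_j\OO_{\PP^1}(e_j)$ or a specialization of it. Its expected codimension is $u(\ee)\coloneqq\sum_{i,j}\max(0,e_i-e_j-1)$. Define an affine permutation $\tau_{\ee}$ by
\begin{equation} \label{eqn:tau_e}
\tau_{\ee}(j-1)\coloneqq\#\{i\colon e_i<e_j\}+\#\{i\leq j\colon e_i=e_j\}-k(e_j+1)\qquad(1\leq j\leq k).
\end{equation}

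\begin{cor} \label{cor:splitting}
For a general cover of degree $k$ and genus $g$, and every $\ee$,
\[ \chi(W^{\ee},\OO)=(-1)^{g-u(\ee)}H_g(\tau_{\ee}).\]
In particular, if $g=u(\ee)+1$ then $W^{\ee}$ is a curve of genus $1+H_g(\tau_{\ee})$.
\end{cor}

\begin{example} \label{ex:trigonal}
Take $k=3$ and $\ee=(2,0,-2)$, so that $u(\ee)=5$. The reduced words of $\tau_{\ee}$ are $01210$ and $02120$. Its twelve Hecke words of length $6$ are listed in Table~\ref{tab:hecke}. Hence on a general trigonal curve of genus $6$, the locus $W^{\ee}$ is a curve of genus $13$.
\end{example}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|cccccc}
reduced word & \multicolumn{6}{c}{Hecke words of length $6$}\\ \hline
$01210$ & $001210$ & $011210$ & $012210$ & $012110$ & $012120$ & $012100$\\
$02120$ & $002120$ & $022120$ & $021120$ & $021220$ & $021210$ & $021200$
\end{tabular}
\medskip
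\caption{Hecke words for $\tau_{(2,0,-2)}$.} \label{tab:hecke}
\end{table}

\subsection{A genus formula}
For certain splitting types the genus can be written in the form~\eqref{eqn:ehp}. Let $d_1>\cdots>d_s$ be the distinct entries of $\ee$, with multiplicities $m_1,\ldots,m_s$, and assume $s\geq2$. We call $\ee$ \dfn{graded of slope $h$} if:
\begin{itemize}
\item $m_\nu+m_{\nu+1}=h\cdot(d_\nu-d_{\nu+1})$ for $1\leq\nu<s$;
\item $m_\nu\in\{1,h\}$ whenever neither $d_\nu+1$ nor $d_\nu-1$ is an entry of $\ee$.
\end{itemize}

\begin{thm} \label{thm:genus}
Let $\ee$ be graded of slope $h$. For a general cover of degree $k$ and genus $g=u(\ee)+1$, the curve $W^{\ee}$ has genus
\[ 1+\frac{k-h}{2}\cdot g\cdot R(\tau_{\ee}).\]
\end{thm}

\begin{example}
Every arithmetic progression with difference $m\geq1$ is graded of slope $2/m$. The type $(2,0,-2)$ thus gives genus $1+1\cdot6\cdot2=13$, in agreement with Example~\ref{ex:trigonal}. The type with $a$ entries $0$ and $a$ entries $-2$ is graded of slope $a$, and for it we get~\eqref{eqn:ehp} with $a=b$.
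\end{example}

\subsection{Outline of proof}
The bundles $\pi_*L(D(a,b))$ define a map from $\Pic(C)$ to the stack $\B$ of bundles on $\PP^1$ with flags at $0$ and $\infty$, and $W^\tau$ is the preimage of a Schubert variety. We never write down the class of this Schubert variety. Instead we compute one operator $T$, a sum of $k$ Demazure operators, in two ways. On Schubert classes, $T$ strips the first letter from a Hecke word. On tautological classes, modulo those that vanish on $\Pic(C)$, it is a derivation, and it becomes $d/d\theta$. Taylor's formula then gives Theorem~\ref{thm:main}.

That the sum of all divided differences behaves like a derivation is known in Schubert calculus; see Nenashev~\cite{Nen}. The sum of the generators of the affine $0$-Hecke algebra is also the first of the commuting elements studied by Lam~\cite{Lam} and Lam--Schilling--Shimozono~\cite{LSS}. For Theorem~\ref{thm:genus} we use the method of toggle-symmetric distributions of Chan--Haddadan--Hopkins--Moci~\cite{CHHM}, which was brought to weak order by Hopkins~\cite{Hop} following Reiner--Tenner--Yong~\cite{RTY}.

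\smallskip

Section~\ref{sec:stack} describes $\B$ and its Schubert varieties, and Section~\ref{sec:operator} contains the two computations of $T$. We prove Theorem~\ref{thm:main} and its corollaries in Section~\ref{sec:proofs}, and Theorem~\ref{thm:genus} in Section~\ref{sec:toggle}. Section~\ref{sec:final} collects some remarks and questions.

\section{Flagged bundles on the projective line} \label{sec:stack}

\subsection{Background on affine Schubert varieties}
For affine permutations we refer to~\cite[\S8.3]{BB}. For $\sigma,\tau$ of the same shift, $\sigma\geq\tau$ in \dfn{Bruhat order} if and only if $r_\sigma\geq r_\tau$ pointwise. Also, $s_i\tau>\tau$ if and only if $\tau^{-1}(i)<\tau^{-1}(i+1)$.

A \dfn{flagged bundle} is a vector bundle $E$ of rank $k$ on $\PP^1$ with complete flags in its fibers at $0$ and $\infty$. Equivalently, it is an array of bundles $E(a,b)$, for $a,b\in\Z$, with $E(0,0)=E$ and
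\begin{itemize}
\item $E(a-1,b)\subset E(a,b)$, with quotient of length one supported at $0$;
\item $E(a,b)\subset E(a,b-1)$, with quotient of length one supported at $\infty$;
\item $E(a+k,b)=E(a,b)\otimes\OO([0])$ and $E(a,b-k)=E(a,b)\otimes\OO([\infty])$.
\end{itemize}
Here all the $E(a,b)$ are subsheaves of the sheaf of rational sections of $E$. For instance, an affine permutation $\tau$ gives the flagged bundle
\begin{equation} \label{eqn:E_tau}
E_\tau(a,b)\coloneqq\bigoplus_{n=0}^{k-1}\OO\left(\left\lfloor\frac{a-\tau(n)}{k}\right\rfloor[0]+\left\lfloor\frac{n-b}{k}\right\rfloor[\infty]\right),
\end{equation}
for which $h^0(E_\tau(a,b))=r_\tau(a,b)$ and $\chi(E_\tau(0,0))=c(\tau)+1$.

Fix $c\in\Z$. Let $\Bun$ be the stack of rank $k$ bundles $E$ on $\PP^1$ with $\chi(E)=c+1$, and let $\B$ be the stack of flagged bundles with $E\in\Bun$. Both are smooth and irreducible, and $\B\to\Bun$ is a fiber product of two full flag bundles. We need two known facts.

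\begin{thm} \label{thm:schubert}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Birkhoff decomposition~\cite[Chapter~8]{PS}.)} Every point of $\B$ is isomorphic to $E_\tau$ for a unique $\tau$ of shift $c$. The locus $\Sigma_\tau$ of such points is irreducible and locally closed of codimension $\ell(\tau)$, and its closure is $\Sbar_\tau=\bigcup_{\sigma\geq\tau}\Sigma_\sigma$.
\item[(b)] \textup{(Kashiwara--Shimozono~\cite{KS}.)} With its reduced structure, $\Sbar_\tau$ is normal and Cohen--Macaulay.
\end{enumerate}
\end{thm}

In~\cite{KS}, part (b) is stated for the Schubert varieties of finite codimension in Kashiwara's flag scheme. For affine $SL_k$, that scheme parametrizes bundles with a flag at one of the two points and a formal trivialization at the other. Up to reindexing the array, it is a pro-smooth cover of $\B$, and its Schubert varieties are the preimages of the $\Sbar_\tau$.

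The stack $\B$ is an increasing union of open substacks that are quotients of smooth quasi-projective varieties by general linear groups, and the codimensions of their complements tend to infinity. So cohomology, Chern characters, and Grothendieck--Riemann--Roch for projective bundles are, in each degree, the usual equivariant ones. We set
\[ A\coloneqq\prod_{j\geq0}H^{2j}(\B,\Q),\qquad\gamma_\tau\coloneqq\ch(\OO_{\Sbar_\tau})\in A,\]
and let $\varepsilon\colon A\to\Q$ be the projection to degree zero.

\subsection{Forgetting one step of a flag}
For $i\in\Z/k$, let $\rho_i\colon\B\to\B_i$ be the map that forgets $E(a,b)$ for $a\equiv i$. To recover the forgotten bundles we must choose a line in the two-dimensional space $E(i+1,b)/E(i-1,b)$. Thus $\rho_i$ is a $\PP^1$-bundle. The next lemma is the standard Demazure recursion (see~\cite{KS}); we include a proof to fix conventions.

\begin{lemma} \label{lem:demazure}
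If $s_i\tau>\tau$, then $\rho_i^*R\rho_{i*}\OO_{\Sbar_{s_i\tau}}=\rho_i^*R\rho_{i*}\OO_{\Sbar_\tau}=\OO_{\Sbar_\tau}$.
\end{lemma}

\begin{proof}
Consider the fiber of $\rho_i$ through $E_\tau$. If it meets $\Sigma_\sigma$, then $r_\sigma(a,b)=r_\tau(a,b)$ whenever $a\not\equiv i$, which forces $\sigma\in\{\tau,s_i\tau\}$. Take $b=\tau^{-1}(i+1)$. Then
\[ r_\tau(i-1,b)=r_\tau(i,b)=r_{s_i\tau}(i,b)-1=r_\tau(i+1,b)-1.\]
So the image of $H^0(E(i+1,b))$ in $E(i+1,b)/E(i-1,b)$ is a line, and a point of the fiber lies in $\Sigma_{s_i\tau}$ exactly when it is the choice of this line.

Let $Z$ be the reduced closure of $\rho_i(\Sigma_\tau)$. Since $\rho_i$ is smooth and $\Sigma_{s_i\tau}\subset\Sbar_\tau$, we have $\rho_i^{-1}(Z)=\Sbar_\tau$. This gives the second equality, and shows that $Z$ is normal. The map $\Sbar_{s_i\tau}\to Z$ is proper with a single point in its general fiber, so it is birational. By normality, $\rho_{i*}\OO_{\Sbar_{s_i\tau}}=\OO_Z$. The fibers of $\rho_i$ have dimension one, so $R^1\rho_{i*}\OO_{\Sbar_{s_i\tau}}$ is a quotient of $R^1\rho_{i*}\OO_{\B}=0$. This gives the first equality.
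\end{proof}

\section{A sum of Demazure operators} \label{sec:operator}

Let $\td_i$ be the Todd class of the relative tangent bundle of $\rho_i$. Define linear operators on $A$ by
\[ \partial_i\coloneqq\rho_i^*\rho_{i*},\qquad T_i\alpha\coloneqq\partial_i(\alpha\cdot\td_i)-\alpha,\qquad T\coloneqq\sum_{i\in\Z/k}T_i.\]

\subsection{The action on Schubert classes}

\begin{prop} \label{prop:hecke}
For all $N\geq0$ we have $\varepsilon(T^N\gamma_\tau)=(-1)^{N-\ell(\tau)}H_N(\tau)$.
\end{prop}

\begin{proof}
By Grothendieck--Riemann--Roch, $T_i+1$ sends $\ch(\mathcal{F})$ to $\ch(\rho_i^*R\rho_{i*}\mathcal{F})$. Hence Lemma~\ref{lem:demazure} gives
\[ T\gamma_\tau=\sum_{i\colon s_i\tau<\tau}(\gamma_{s_i\tau}-\gamma_\tau).\]
On the other hand, $s_i\star\sigma=\tau$ if and only if $s_i\tau<\tau$ and $\sigma\in\{s_i\tau,\tau\}$. So for $N\geq1$,
\[ H_N(\tau)=\sum_{i\colon s_i\tau<\tau}\bigl(H_{N-1}(s_i\tau)+H_{N-1}(\tau)\bigr).\]
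Thus the two sides of the proposition satisfy the same recurrence. For $N=0$, both are $1$ if $\tau=\iota_c$ and $0$ otherwise.
\end{proof}

\subsection{The action on tautological classes}
Let $\E(a,b)$ be the universal bundles on $\B\times\PP^1$. The quotients $\E(a,0)/\E(a-1,0)$ and $\E(0,b-1)/\E(0,b)$ are line bundles on $\B\times\{0\}$ and $\B\times\{\infty\}$. Denote their first Chern classes by $x_a$ and $y_b$; these depend only on $a$ and $b$ modulo $k$. Write $R\Gamma$ for the derived pushforward from $\B\times\PP^1$ to $\B$, and set
\[ \kappa_r\coloneqq\ch_r\bigl(R\Gamma\,\E(0,0)\bigr)\qquad(r\geq1).\]
Let $I\subset A$ be the ideal generated by the $x_a$ and the $y_b$.

\begin{lemma} \label{lem:generators}
Every $\alpha\in A$ is congruent modulo $I$ to a formal power series $F(\kappa_1,\kappa_2,\ldots)$ with rational coefficients.
\end{lemma}

\begin{proof}
By the theorem of Atiyah and Bott~\cite{AB} (see also~\cite{HS}), the ring $H^*(\Bun,\Q)$ is generated by the K\"unneth components of the Chern character of the universal bundle. By the flag bundle formula, $H^*(\B,\Q)$ is generated by these together with the $x_a$ and $y_b$. Write $\ch\E(0,0)=\xi\otimes1+\eta\otimes[\mathrm{pt}]$. Restricting to $\B\times\{0\}$ gives $\xi=\sum_{a=1}^ke^{x_a}$, and Grothendieck--Riemann--Roch gives $\xi+\eta=\ch R\Gamma\,\E(0,0)$. So $H^*(\B,\Q)$ is generated by the $x_a$, $y_b$, and $\kappa_r$.
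\end{proof}

\begin{prop} \label{prop:derivation}
If $\alpha\equiv F(\kappa_1,\kappa_2,\ldots)\pmod I$, then
\[ T\alpha\equiv-\frac{\partial F}{\partial\kappa_1}(\kappa_1,\kappa_2,\ldots)\pmod I.\]
\end{prop}

\begin{proof}
Fix $i$, and call a class \emph{basic} if it is pulled back from $\B_i$. The classes $x_i$ and $x_{i+1}$ belong to the tautological subbundle and quotient of the $\PP^1$-bundle $\rho_i$. So $x_i+x_{i+1}$ and $x_ix_{i+1}$ are basic, every class is uniquely $\alpha_0+\alpha_1x_{i+1}$ with $\alpha_0,\alpha_1$ basic, and $\partial_i(\alpha_0+\alpha_1x_{i+1})=\alpha_1$. Multiplying two such expressions, we find
\[ \partial_i(\alpha\beta)=\alpha\,\partial_i\beta+\beta\,\partial_i\alpha+(x_i-x_{i+1})\,\partial_i\alpha\,\partial_i\beta.\]
Therefore $\partial_i$, viewed as a map $A\to A/I$, is a derivation.

The class $\td_i$ is a power series in $x_{i+1}-x_i$ with constant term $1$, and $\partial_i\td_i=\chi(\PP^1,\OO)=1$. Hence
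\[ T_i\alpha\equiv\alpha\,\partial_i\td_i+\td_i\,\partial_i\alpha-\alpha\equiv\partial_i\alpha\pmod I.\]
It follows that $T\colon A\to A/I$ is the derivation $\sum_i\partial_i$. We evaluate it on generators.

Each $y_b$ is basic for every $i$, so $Ty_b\equiv0$. The class $x_a$ is basic unless $i\equiv a$ or $i\equiv a-1$, and $\partial_ax_a=-1$ while $\partial_{a-1}x_a=1$. These two contributions cancel, so $Tx_a\equiv0$. By the Leibniz rule, $T(I)\subseteq I$.

The class $\kappa_r$ is basic for $i\not\equiv0$. For $i\equiv0$, the bundle $\E(-1,0)$ is pulled back from $\B_0\times\PP^1$, and
\[ \kappa_r=\ch_r\bigl(R\Gamma\,\E(-1,0)\bigr)+\frac{x_0^r}{r!}.\]
So $T\kappa_r\equiv\partial_0(x_0^r)/r!\equiv-x_0^{r-1}/(r-1)!$. Modulo $I$ this is $-1$ for $r=1$, and $0$ for $r\geq2$.

The proposition now follows for polynomials $F$ from the chain rule. It extends to power series because $T$ lowers cohomological degree by at most two.
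\end{proof}

\section{Proofs of the main results} \label{sec:proofs}

Fix a marked cover $\pi$, and let $X\coloneqq\Pic^{g+c}(C)$. Let $\mathcal{L}$ be a Poincar\'e bundle on $X\times C$ that is trivial on $X\times\{p_0\}$. By the projection formula, the bundles $(\mathrm{id}\times\pi)_*\mathcal{L}(D(a,b))$ form a family of flagged bundles. They define a morphism
\[ f\colon X\to\B.\]
For $\tau$ of shift $c$, Theorem~\ref{thm:schubert}(a) shows that $W^\tau=f^{-1}(\Sbar_\tau)$ as sets, and we use this equation to define the scheme structure on $W^\tau$.

\begin{remark} \label{rem:scheme}
The determinantal scheme structure is obtained by imposing each inequality $h^0\geq r_\tau(a,b)$ through a Fitting ideal. These ideals are pulled back from $\B$, where they vanish on the reduced substack $\Sbar_\tau$. So our $W^\tau$ is a closed subscheme of the determinantal one with the same support, and the two are equal if the determinantal one is reduced. The same holds if we impose only some of the inequalities, provided they cut out the same set.
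\end{remark}

\begin{prop} \label{prop:taylor}
For every $\alpha\in A$ we have $\displaystyle f^*\alpha=\sum_{N=0}^{g}\varepsilon(T^N\alpha)\,\frac{\theta^N}{N!}$.
\end{prop}

\begin{proof}
The classes $f^*x_a$ and $f^*y_b$ are first Chern classes of restrictions of $\mathcal{L}$ to slices $X\times\{\mathrm{pt}\}$. All such slices are homotopic to $X\times\{p_0\}$, so $f^*I=0$. The Chern character of the derived pushforward of $\mathcal{L}$ to $X$ is $(c+1)-\theta$; see~\cite[Chapter~VIII, \S2]{ACGH}. So $f^*\kappa_1=-\theta$, and $f^*\kappa_r=0$ for $r\geq2$.

Choose $F$ as in Lemma~\ref{lem:generators}, and put $\phi(t)\coloneqq F(-t,0,0,\ldots)$. Then $f^*\alpha=\phi(\theta)$. Since $\varepsilon$ kills $I$ and the $\kappa_r$, applying Proposition~\ref{prop:derivation} $N$ times gives $\varepsilon(T^N\alpha)=\phi^{(N)}(0)$. The claim is now Taylor's formula, as $\theta^{g+1}=0$.
\end{proof}

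\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:schubert}, on a smooth chart of $\B$ the sheaf $\OO_{\Sbar_\tau}$ locally has a free resolution of length $\ell(\tau)$. The pullback of this complex to the smooth variety $X$ is exact away from $W^\tau$, which has codimension at least $\ell(\tau)$. It is therefore still a resolution~\cite[Theorem~3.5]{BV}. Thus $Lf^*\OO_{\Sbar_\tau}=\OO_{W^\tau}$, and $\ch(\OO_{W^\tau})=f^*\gamma_\tau$. The first formula follows from Propositions~\ref{prop:taylor} and~\ref{prop:hecke}.

The second follows from Hirzebruch--Riemann--Roch, because $\td(X)=1$ and $\int_X\theta^g=g!$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pflueger}]
For a general such cover, the determinantal scheme $W^\tau(C,p,q)$ is reduced and has no component of dimension greater than $g-\ell(\tau)$, by Pflueger~\cite{Pfl} and Aggarwal~\cite{Agg}. Apply Remark~\ref{rem:scheme} and Theorem~\ref{thm:main}.
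\end{proof}

To treat splitting loci, we describe the pairs that $\tau_{\ee}$ leaves in order. For any $\tau$, let $P_\tau$ be the partial order on $\Z$ in which $v\prec v'$ when $v<v'$ and $\tau^{-1}(v)<\tau^{-1}(v')$. With $d_\nu$ and $m_\nu$ as in Section~\ref{sec:intro} (now allowing $s=1$), write
\[ (\nu,l,r)\coloneqq\tau_{\ee}(kl+m_1+\cdots+m_{\nu-1}+r)\qquad(1\leq\nu\leq s,\ l\in\Z,\ 0\leq r<m_\nu).\]
Every integer has exactly one such name. For fixed $\nu$ and $l$, we call the set of these integers the \dfn{cell} $(\nu,l)$.

\begin{lemma} \label{lem:cells}
In $P_{\tau_{\ee}}$, each cell is a chain ordered by $r$, and relations between different cells do not depend on $r$. The order on cells is generated by
\[ (\nu,l)\prec(\nu+1,l),\qquad(\nu+1,l)\prec(\nu,l+d_\nu-d_{\nu+1}),\qquad(\nu,l)\prec(\nu,l+1).\]
Moreover, $\ell(\tau_{\ee})=u(\ee)$.
\end{lemma}

\begin{proof}
By~\eqref{eqn:tau_e},
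\[ (\nu,l,r)=k(l-d_\nu-1)+m_{\nu+1}+\cdots+m_s+r+1.\]
So positions are ordered lexicographically by $(l,\nu,r)$, and values by $(l-d_\nu,-\nu,r)$. For fixed $\nu$ the two orders agree. For $\nu<\nu'$, we have $(\nu,l)\prec(\nu',l')$ exactly when $l\leq l'$, and $(\nu',l')\prec(\nu,l)$ exactly when $l\geq l'+d_\nu-d_{\nu'}$. These relations are generated by the three listed.

The length counts incomparable pairs up to translation by $k$. For $\nu<\nu'$ there are $m_\nu m_{\nu'}(d_\nu-d_{\nu'}-1)$ of them, and these numbers add up to $u(\ee)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:splitting}]
Choose any marking, and let $c=c(\tau_{\ee})$. The locus of bundles isomorphic to $\OO(\ee)$ has codimension $h^1(\operatorname{End}\OO(\ee))=u(\ee)$ in $\Bun$. Its preimage in $\B$ is irreducible of the same codimension, and it contains $\Sigma_{\tau_{\ee}}$ by~\eqref{eqn:tau_e} and~\eqref{eqn:E_tau}. By Lemma~\ref{lem:cells}, $\Sigma_{\tau_{\ee}}$ is dense in it. Since $\B\to\Bun$ is smooth, preimages commute with closures, and so $W^{\ee}=W^{\tau_{\ee}}$ as sets.

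For a general cover, the determinantal scheme $W^{\ee}$ is empty if $g<u(\ee)$. Otherwise it is normal of pure dimension $g-u(\ee)$, and it is irreducible when this dimension is positive~\cite{Lar,LLV}. It is cut out by the inequalities with $k\mid a$ and $b=0$. Apply Remark~\ref{rem:scheme} and Theorem~\ref{thm:main}.
\end{proof}

\section{Toggle-symmetry and the genus formula} \label{sec:toggle}

In this section we compute $H_{\ell+1}(\tau)$, where $\ell=\ell(\tau)$. Replacing $\tau$ by $\tau\iota_{c(\tau)}^{-1}$ changes neither $P_\tau$ nor the Hecke words, so we assume that $\tau$ has shift $0$. We use the same symbol for a word and for the product of its letters.

An \dfn{inversion} of an affine permutation $w$ is a pair $\beta=(v,v')$ with $v<v'$ and $w^{-1}(v)>w^{-1}(v')$, taken up to translation by $(k,k)$. Let $\Inv(w)$ be the set of inversions, and let $t_\beta$ be the reflection exchanging $v+jk$ and $v'+jk$ for all $j$. In a reduced word, the letter $s$ following a prefix $w$ creates the inversion $\beta$ with $t_\beta=wsw^{-1}$. Each $\beta\in\Inv(\tau)$ is created exactly once in each reduced word for $\tau$.

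Let $\mu$ be the distribution of the following random element $w$: choose a reduced word for $\tau$ uniformly, and then choose one of its $\ell+1$ prefixes uniformly. Let $\des(w)\coloneqq\#\{n\in\Z/k\colon w(n)>w(n+1)\}$. The operation $\star$ is the associative Demazure product, so we may read a Hecke word from left to right. In a Hecke word of length $\ell+1$, exactly one letter fails to increase the length, and it can be any descent of the prefix before it. Hence, as in~\cite{RTY},
\begin{equation} \label{eqn:expectation}
H_{\ell+1}(\tau)=(\ell+1)\cdot R(\tau)\cdot\Ex_\mu(\des).
\end{equation}

For $\beta=(v,v')\in\Inv(\tau)$, define the \dfn{toggleability statistics} $\Tog^+_\beta$ and $\Tog^-_\beta$ as follows. In the sequence $\ldots,w(0),w(1),\ldots$, we set $\Tog^+_\beta(w)=1$ if $v$ immediately precedes $v'$, and $\Tog^-_\beta(w)=1$ if $v'$ immediately precedes $v$. Otherwise they are $0$. For the symmetric group, the next lemma appears in~\cite{Hop}.

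\begin{lemma} \label{lem:toggle}
For every $\beta\in\Inv(\tau)$ we have $\Ex_\mu(\Tog^+_\beta)=\Ex_\mu(\Tog^-_\beta)$.
\end{lemma}

\begin{proof}
Take a reduced word with a marked prefix $\mathbf{a}$ such that $\Tog^+_\beta(\mathbf{a})=1$. Then $t_\beta=\mathbf{a}s\mathbf{a}^{-1}$ for a unique simple reflection $s$, and $\beta$ is created after the mark. Write the word as $\mathbf{a}\,\mathbf{b}\,s'\,\mathbf{c}$, where $s'$ is the letter creating $\beta$. Comparing the two expressions for $t_\beta$ gives $s\mathbf{b}=\mathbf{b}s'$. So $\mathbf{a}\,s\,\mathbf{b}\,\mathbf{c}$ is also a reduced word for $\tau$, and its prefix $\mathbf{a}s\mathbf{b}=\mathbf{a}\mathbf{b}s'$ has $\Tog^-_\beta=1$. We mark this prefix.

Conversely, in a reduced word with a marked prefix having $\Tog^-_\beta=1$, the letter creating $\beta$ comes before the mark, and the same move can be made backwards. So this is a bijection.
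\end{proof}

\begin{prop} \label{prop:graded}
Suppose that $z\colon\Z\to\Q$ satisfies $z(v+k)=z(v)+h$ for all $v$, and that $z(v')=z(v)+1$ whenever $v'$ covers $v$ in $P_\tau$ and $v'\not\equiv v\pmod k$. Then $\Ex_\mu(\des)=(k-h)/2$.
\end{prop}

\begin{proof}
Let $w$ be a prefix of a reduced word for $\tau$. Then $\Inv(w)\subseteq\Inv(\tau)$, so $w$ lists the integers in an order that extends $P_\tau$. Consider the $k$ pairs $(w(n),w(n+1))$ with $0\leq n<k$. Each is either an inversion of $\tau$, in one of its two orders, or a cover relation of $P_\tau$ between different residues. Let $B(w)$ be the number of pairs of the second kind, and put $z_\beta\coloneqq z(v')-z(v)$ for $\beta=(v,v')$. Counting the pairs, and summing $z(w(n+1))-z(w(n))$ over them, gives
\[ k=B+\sum_{\beta\in\Inv(\tau)}(\Tog^+_\beta+\Tog^-_\beta),\qquad h=B+\sum_{\beta\in\Inv(\tau)}z_\beta\,(\Tog^+_\beta-\Tog^-_\beta).\]
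Since $\des=\sum_\beta\Tog^-_\beta$, subtracting yields
\[ \des=\frac{k-h}{2}+\sum_{\beta\in\Inv(\tau)}\frac{z_\beta-1}{2}\,(\Tog^+_\beta-\Tog^-_\beta).\]
Now take expectations and use Lemma~\ref{lem:toggle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
By Corollary~\ref{cor:splitting} and~\eqref{eqn:expectation}, it suffices to check the hypothesis of Proposition~\ref{prop:graded} for $P_{\tau_{\ee}}$ and
\[ z(\nu,l,r)\coloneqq m_1+\cdots+m_{\nu-1}+r+hl.\]
Translation by $k$ increases $l$ by $1$, and hence $z$ by $h$. A cover within a cell increases $z$ by $1$. Any other cover goes from the top of one cell to the bottom of another, along one of the three relations of Lemma~\ref{lem:cells}. These increase $z$ by
\[ 1,\qquad 1+h(d_\nu-d_{\nu+1})-m_\nu-m_{\nu+1},\qquad 1+h-m_\nu,\]
respectively. The second number is $1$ because $\ee$ is graded.

Consider the third relation, $(\nu,l)\prec(\nu,l+1)$. If $d_\nu-1$ or $d_\nu+1$ is an entry of $\ee$, then it factors through the cell $(\nu+1,l)$ or $(\nu-1,l+1)$, so it gives no cover. Otherwise, either $m_\nu=h$ and the increase is $1$, or $m_\nu=1$ and the two integers are congruent modulo $k$.
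\end{proof}

\section{Final remarks} \label{sec:final}

\begin{remark}
The recurrence in the proof of Proposition~\ref{prop:hecke} shows that $\sum_NH_N(\tau)t^N$ is a rational function whose poles are among $1,1/2,\ldots,1/(k-1)$. For the splitting type of Example~\ref{ex:trigonal} it is
\[ \frac{2t^5}{(1-t)^4(1-2t)}=2t^5+12t^6+44t^7+\cdots.\]
So on a general trigonal curve of genus $7$, the surface $W^{(2,0,-2)}$ has $\chi(\OO)=44$.
\end{remark}

\begin{remark}
The dimension hypothesis of Theorem~\ref{thm:main} was used only to identify $Lf^*\OO_{\Sbar_\tau}$ with $\OO_{W^\tau}$. For every marked cover, the same formula gives the Chern character of this derived pullback. In particular $W^\tau$ is nonempty whenever $\ell(\tau)\leq g$.
\end{remark}

\begin{remark}
The condition that $\ee$ be graded resembles the conditions in Lin's study~\cite{Lin} of Gorenstein splitting loci, and it should be possible to derive Theorem~\ref{thm:genus} from a canonical class computation as well. Formula~\eqref{eqn:ehp} with $a\neq b$ shows that there are closed genus formulas for other splitting types too. It would be interesting to determine all $\ee$ for which $\des$ is a constant plus a linear combination of the statistics $\Tog^+_\beta-\Tog^-_\beta$.
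\end{remark}

\begin{remark}
Our method sees only the alternating sum of the numbers $h^i(W^\tau,\OO)$. For a general cover, is $h^i(W^\tau,\OO)=\binom{g}{i}$ for all $i<\dim W^\tau$? If so, Corollary~\ref{cor:pflueger} would determine the remaining one.
\end{remark}

\end{document}
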